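\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Park}{{\sf Park}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\begin{document}

\title{Parking spaces of finite groups}
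\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic parking space of a reflection group is the quotient of a polynomial ring by a homogeneous system of parameters that transforms like the variables. Its existence, its deformation to a set of distinct points, and its $\sltwo$-action have been obtained from rational Cherednik algebras. We construct parking spaces for {\em every} finite linear group $G$, in every degree $p$ prime to $|G|$ for which $g\mapsto g^p$ preserves the character. They have the following properties:
\begin{itemize}
\item They are permutation representations of $G\times \ZZ/(p-1)\ZZ$, and so exhibit cyclic sieving.
\item For prime $p$, the points of the deformation reduce modulo $p$ bijectively onto a finite torus.
\item For orthogonal $G$ and odd $p$, they are representations of $G\times SL_2(\CC)$. When $p$ is prime, the raising operator is multiplication by an invariant quadratic form.
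\end{itemize}
We also determine all large degrees in which a given finite group has a parking space, and give one explicit formula for a parking space of each exceptional real reflection group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite subgroup of $GL(V)$, where $V=\CC^n$ and $n\geq 1$. The aim of this paper is to show that the algebraic theory of parking spaces does not require $G$ to contain any reflections. We begin with the case in which it does.

\subsection{Parking spaces of reflection groups}
Let $W$ be an irreducible real reflection group with Coxeter number $h$. Armstrong, Reiner and Rhoades \cite{ARR} start from a homogeneous system of parameters (hsop) $\Theta=(\theta_1,\ldots,\theta_n)$ of degree $p=h+1$ in $\CC[V]=\CC[x_1,\ldots,x_n]$ for which $x_i\mapsto\theta_i$ is $W$-equivariant. They study the quotient $\CC[V]/(\Theta)$ and the locus $V^\Theta$ defined by the equations $\theta_i=x_i$. Their Main Conjecture compares this locus with the noncrossing parking functions. The algebraic side of the theory has four basic features.
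\begin{enumerate}
\item Such a $\Theta$ exists \cite{BEG,Gordon}.
\item It can be chosen so that $V^\Theta$ consists of $p^n$ distinct points, by a theorem of Etingof \cite[\S 12]{ARR}.
\item For a Weyl group with root lattice $L$, the quotient has the character of the finite torus $L/pL$ \cite{Haiman,Gordon}.
\item The quotient carries an action of $\sltwo$ that commutes with $W$ \cite{BEG,Gordon}.
\end{enumerate}
The uniform proofs of (1), (2) and (4) use the rational Cherednik algebra, whose deformation parameters are attached to the reflections. The authors of \cite{ARR} remark that they have no simple construction of $\Theta$ in the exceptional types \cite[\S 2.5]{ARR}, and they ask how far Etingof's theorem extends \cite[\S 11.1]{ARR}.

Later work has stayed with reflection groups. Rhoades \cite{Rhoades} showed that the intermediate form of the Main Conjecture is equivalent to its form for generic $\Theta$. For complex reflection groups, Gordon and Griffeth \cite{GG} constructed hsops from Cherednik algebras. Using the Shephard--Todd classification, Ito and Okada \cite{IO} determined when the expected character is a permutation character, and Stack and Williams \cite{SW} determined all degrees in which an hsop of this kind exists.

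\subsection{Parking spaces of arbitrary finite groups}
For a general finite group, $\Theta$ is known to exist in {\em some} degree; see Amerik \cite{Amerik} and de Faria and Hutz \cite{dFH}. We will prove versions of (1), (2) and (3) for all finite linear groups, and of (4) for all finite orthogonal groups.

The Frobenius map takes the place of the Cherednik algebra. In characteristic $p$, the forms $x_1^p,\ldots,x_n^p$ are an hsop equivariant for all of $GL_n(\FF_p)$, with fixed locus $\FF_p^n$. For odd $p$, the quotient by them is a module for $O_n\times SL_2$. Our task is to carry these facts to characteristic zero, and from prime to composite degrees.

Several ingredients are borrowed. Frobenius plays a similar part in Quillen's work on the Adams conjecture \cite{Quillen}. The perturbation in Section~\ref{structure-section} is in the spirit of invariant Morse approximation \cite{Roberts}, and the interpolation in Section~\ref{large-section} follows Kraft and Schwarz \cite{KS}. The $SL_2$-action on truncated polynomials is a restriction of the representations of Suprunenko and Zalesskii \cite{SZ}. Section~\ref{composite-section} uses the link between Clifford modules and matrix factorizations of quadrics \cite{BEH}, and is suggested by the shape of Frobenius push-forwards on quadrics \cite{Achinger}.

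We treat only the algebraic side of \cite{ARR}. We do not define noncrossing partitions for a general finite group, and we prove nothing here about noncrossing parking functions.

\section{Definitions and Main Theorem}

\subsection{Parking maps}
Fix an integer $p\geq 2$. Let $C$ be the group of $(p-1)^{st}$ roots of unity, acting on $V$ by scalars.

\begin{defn}
A {\sf parking map} of degree $p$ is a $G$-equivariant map $\Theta=(\theta_1,\ldots,\theta_n):V\to V$, given by homogeneous polynomials of degree $p$, with $\Theta^{-1}(0)=\{0\}$. Its {\sf parking space} is $\CC[V]/(\Theta)$. Its {\sf parking locus} $V^\Theta$ is the scheme defined by $\Theta(x)=x$.
\end{defn}

Both carry actions of $G\times C$. By B\'ezout's theorem, $V^\Theta$ has $p^n$ points counted with multiplicity.

If $p$ is prime to $|G|$, write $V^{(p)}$ for the Galois conjugate of $V$ with character $g\mapsto\chi_V(g^p)$. Say that $p$ {\sf splits} $V$ if $p$ is prime to $|G|$ and $V^{(p)}\cong V$. This holds whenever $p\equiv 1$ modulo the exponent of $G$. If $\chi_V$ is rational, it holds for every $p$ prime to $|G|$. Call $V$ {\sf orthogonal} if it has a nondegenerate $G$-invariant quadratic form.

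Whenever a prime $p$ is under discussion, $k$ denotes an algebraic closure of $\FF_p$ and $\OO\supset\ZZ_p$ its ring of Witt vectors. We fix an embedding $\OO\subset\CC$. A {\sf $\ZZ_p$-form} of $V$ is a $G$-stable $\ZZ_p$-module $L$ spanned by a basis of $V$, and $\OO$-forms are defined in the same way.

\begin{maintheorem}
Let $G\subset GL(V)$ be any finite group, and suppose that $p$ splits $V$.
\begin{enumerate}
\item[(i)] There is a parking map $\Theta$ of degree $p$.
\item[(ii)] Its parking space is the permutation representation of a $G\times C$-set in which every subgroup $H$ fixes $p^{\dim V^H}$ points.
\item[(iii)] If $V$ is orthogonal and $p$ is odd, the parking space is a representation of $G\times SL_2(\CC)$ in which the elements of degree $d$ have weight $d-n(p-1)/2$.
\end{enumerate}
If $p$ is prime, one can choose $\Theta$ and a $\ZZ_p$-form $L$ so that $V^\Theta$ is reduced, lies in $L$, and maps bijectively onto $L/pL$. For this $\Theta$, the raising operator in {\rm(iii)} can be taken to be multiplication by an invariant quadratic form.
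\end{maintheorem}

\begin{example}
\label{icosahedral-example}
Let $G\subset SL_2(\CC)$ be the binary icosahedral group, of order $120$. It has no reflections, and $11$ splits $V=\CC^2$. Since $G$ acts freely on $V-\{0\}$, the $121$ points in (ii) consist of a fixed point and one regular orbit. The invariants of the parking space are therefore two-dimensional, and they lie in the extreme degrees $0$ and $20$. Thus (iii) fails without the orthogonality hypothesis.
\end{example}

\begin{example}
The automorphism group of the Leech lattice $\Lambda$ has no reflections, and its order is prime to $17$. It therefore has a parking map of degree $17$ whose fixed points are indexed by $\Lambda/17\Lambda$, and whose parking space carries an $\sltwo$-action.
\end{example}

\subsection{More precise statements}
The Main Theorem is assembled from results with weaker hypotheses. The first applies to every parking map.

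\begin{theorem}
\label{structure-theorem}
Suppose $G$ has a parking map $\Theta$ of degree $p$. There is a $G\times C$-set $\Park_p(V)$, unique up to isomorphism, such that
$$
|\Park_p(V)^H|=p^{\dim V^H}\qquad\text{for all subgroups }H\leq G\times C.
$$
The parking space is isomorphic to $\CC[\Park_p(V)]$ as a $G\times C$-representation. If $V^\Theta$ is reduced, it is isomorphic to $\Park_p(V)$.
\end{theorem}

The next result settles existence and reducedness in all large degrees, split or not. For a subgroup $H\leq G$ and a linear character $\chi$ of $H$, put
$$
V_{H,\chi}:=\{v\in V: gv=\chi(g)v\text{ for all }g\in H\}.
$$

\begin{theorem}
\label{large-theorem}
Let $p\geq 2|G|$. Then $G$ has a parking map of degree $p$ if and only if
\begin{equation}
\label{dimension-condition}
\dim V_{H,\chi}\leq\dim V_{H,\chi^p}\qquad\text{for all }(H,\chi).
\end{equation}
In that case a generic parking map of degree $p$ has a reduced parking locus.
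\end{theorem}

\begin{defn}
Let $p$ be prime and let $L$ be a $\ZZ_p$-form of $V$. A {\sf Frobenius lift} on $L$ is a $G$-equivariant homogeneous map $\Theta:V\to V$ of degree $p$ which, in a basis of $L$, has coefficients in $\ZZ_p$ and satisfies $\theta_i\equiv x_i^p \bmod p$.

A {\sf frame of index $m$} is a finite family of pairs $(\alpha_j,\beta_j)\in L^*\times L$, permuted by $G$, such that $\sum_j\alpha_j(x)\beta_j=mx$ for all $x$.
\end{defn}

\begin{theorem}
\label{frobenius-theorem}
Let $p$ be prime.
\begin{enumerate}
\item[(a)] If $p\nmid|G|$, there is an equivariant homogeneous map $V\to V^{(p)}$ of degree $p$ that vanishes only at the origin. If $p$ splits $V$, then $V$ has a $\ZZ_p$-form with a Frobenius lift.
\item[(b)] If $L$ has a frame whose index $m$ is prime to $p$, then
$$
\Theta(x)=\frac1m\sum_j\alpha_j(x)^p\,\beta_j
$$
is a Frobenius lift. Here $p$ may divide $|G|$.
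\item[(c)] Every Frobenius lift $\Theta$ on $L$ is a parking map. Its parking locus is reduced and lies in $L$. Reduction modulo $p$ is a $G\times C$-equivariant bijection $V^\Theta\to L/pL$, where $C$ acts on the target through $C\cong\FF_p^\times$.
\end{enumerate}
\end{theorem}

From now on, the {\sf weight} of an element of degree $d$ in a parking space is $d-n(p-1)/2$.

\begin{theorem}
\label{lefschetz-theorem}
Let $p$ be an odd prime and $\Theta$ a Frobenius lift on $L$. Let $Q$ be a quadratic form on $L\otimes\OO$ that is nondegenerate modulo $p$. Then for every $m\geq0$, multiplication by $Q^m$ maps the weight $-m$ part of $\CC[V]/(\Theta)$ bijectively onto the weight $m$ part.
\end{theorem}

A composite degree has no single characteristic in which to work, so there we argue with characters. For odd $p$ define the class function
$$
\PP_p(V)(g;q):=q^{-n(p-1)/2}\,\frac{\det(1-q^pg^p)}{\det(1-qg)},
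$$
a graded form of Bott's cannibalistic class. Write $\chi_r(q):=q^r+q^{r-2}+\cdots+q^{-r}$.

\begin{theorem}
\label{composite-theorem}
If $V$ is orthogonal and $p$ is prime to $2|G|$, then $\PP_p(V)=\sum_{r\geq0}\psi_r\,\chi_r(q)$, where each $\psi_r$ is the character of a (possibly zero) representation of $G$.
\end{theorem}

\subsection{Deduction of the Main Theorem}
\label{deduction-section}
For a prime not dividing $|G|$, every complex representation has an $\OO$-form, and reduction identifies ordinary characters with Brauer characters. Suppose the prime is odd. Over $\CC$ and over $k$ alike, a representation is orthogonal exactly when it is self-dual and each irreducible $U$ with $(\wedge^2U)^G\neq0$ has even multiplicity. So an orthogonal $V$ has an orthogonal reduction. Lifting the form and averaging shows that each $\OO$-form of $V$ has an invariant quadratic form with nondegenerate reduction. Since the units of $\OO$ are squares, any such form is $\sum x_i^2$ in a suitable basis.

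Now factor $p$ into primes and compose the maps of Theorem~\ref{frobenius-theorem}(a). The result is a parking map $V\to V^{(p)}\cong V$, which proves (i). Part (ii) is Theorem~\ref{structure-theorem}. When $V$ is orthogonal, the Koszul resolution shows that $\PP_p(V)$ is the character of the parking space graded by weight, so (iii) is Theorem~\ref{composite-theorem}. The assertions for prime $p$ follow from Theorems~\ref{frobenius-theorem} and~\ref{lefschetz-theorem}. Indeed, the bijections in Theorem~\ref{lefschetz-theorem} determine a unique operator $f$ completing $e=Q/2$ and the weight operator to an $\sltwo$-triple, and by uniqueness $f$ commutes with $G$.

\section{Consequences of the Main Theorem}

\subsection{First consequence: explicit parking spaces for reflection groups}
Let $W$ be an irreducible Weyl group with root system $\Phi$ and root lattice $L$. Schur's lemma and the equality $|\Phi|=nh$ give $\sum_{\alpha\in\Phi}\langle x,\alpha^\vee\rangle\alpha=2hx$. Thus the roots are a frame of index $2h$, and Theorem~\ref{frobenius-theorem} yields the following.

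\begin{corollary}
For every odd prime $p$ not dividing $h$, the formula
\begin{equation}
\label{explicit-map}
\Theta_p(x)=\frac1h\sum_{\alpha\in\Phi^+}\langle x,\alpha^\vee\rangle^p\,\alpha
\end{equation}
defines a parking map for $W$. It has $p^n$ distinct fixed points, and these reduce modulo $p$ bijectively onto $L/pL$.
\end{corollary}

Compositions of these maps give all odd degrees prime to $h$. In type $A$, the frame of index $h$ formed by the pairs $(x_i,\,he_i-\sum_je_j)$ recovers Haiman's map \cite[Prop.~2.5.4]{Haiman}, which also covers the prime $2$ when $h$ is odd.

In types $G_2,F_4,E_6,E_7,E_8,H_3,H_4$ the numbers $h+1$ are
$$
7,\ 13,\ 13,\ 19,\ 31,\ 11,\ 31,
$$
all of them prime. Since $5$ is a square modulo $11$ and modulo $31$, the roots span a $\ZZ_{h+1}$-form in the last two types as well. Hence \eqref{explicit-map} with $p=h+1$ is an hsop of the kind required in \cite{ARR}, with reduced locus, in {\em every} exceptional type.

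Etingof's hsop of degree $h+1$ has a reduced locus, so Theorem~\ref{structure-theorem} identifies that locus with $\Park_{h+1}(V)$ as a $W\times C$-set.

\subsection{Second consequence: cyclic sieving}
Suppose $G$ has a parking map of degree $p$. The Hilbert series of the invariants in the parking space is the {\sf $q$-Catalan number}
$$
\Cat_p(G;q):=\frac1{|G|}\sum_{g\in G}\frac{\det(1-q^pg)}{\det(1-qg)}.
$$
Taking traces on $G$-invariants in Theorem~\ref{structure-theorem} gives a cyclic sieving phenomenon in the sense of \cite{RSW}.

\begin{corollary}
For each $\zeta\in C$, the number of $G$-orbits in $\Park_p(V)$ that are stable under $\zeta$ is $\Cat_p(G;\zeta)$.
\end{corollary}

\subsection{Third consequence: unimodality}
Call a polynomial {\sf parity unimodal} if its even coefficients form a unimodal sequence, and its odd coefficients do too.

\begin{corollary}
Let $V$ be orthogonal and let $p$ be an odd integer that splits $V$. The graded multiplicity of each irreducible representation of $G$ in the parking space is symmetric about $n(p-1)/2$ and parity unimodal.
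\end{corollary}

In particular this holds for $\Cat_p(G;q)$ and for the graded multiplicities of the exterior powers of $V$, which generalize the $q$-Kirkman numbers of \cite{ARR}. It applies to every finite subgroup of $GL_n(\ZZ)$ and every $p\geq2$ prime to $2|G|$.

\subsection{Fourth consequence: Dunkl operators without reflections}
\begin{corollary}
In the setting of Theorem~\ref{lefschetz-theorem}, suppose that $Q=\sum x_i^2$ is $G$-invariant. Then the operators $y_i:=[x_i,f]$ on the parking space have degree $-1$, commute with one another, transform under $G$ like the $x_i$, and satisfy $f=-\frac12\sum y_i^2$.
\end{corollary}

\begin{proof}
Multiplication by $x_i$ commutes with $e$ and has weight $1$. It is therefore a highest weight vector of a two-dimensional $SL_2$-submodule of the endomorphism ring. Conjugation by a suitable representative of the Weyl group element sends each $x_i$ to $y_i$, and sends $e$ to $-f$.
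\end{proof}

\section{Proof of Theorem~\ref{structure-theorem}}
\label{structure-section}

The locus $V^\Theta$ is not assumed to be reduced, so we first perturb its equations.

\begin{lemma}
\label{perturbation-lemma}
Let a finite group $K$ act linearly on $V$, and let $\xi:V\to V$ be an equivariant polynomial map. Let $\EE$ be the space of equivariant polynomial maps $V\to V$ of degree at most $2|K|$. For all $\eta$ in a dense subset of $\EE$, the derivative of $\xi+\eta$ is invertible at each of its zeros.
\end{lemma}

\begin{proof}
Let $x\in V$ have stabilizer $H$. The value and derivative at $x$ of an equivariant map lie in $V^H\times\End_H(V)$. We claim that every pair $(v,A)$ in this space arises from an element of $\EE$.

Choose a polynomial $F$ of degree less than $2|K|$ with $F(x)=1$ and $dF_x=0$, vanishing to second order at the other points of the orbit $Kx$. A product of squares of affine functions, times one further affine function, will do. Then
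$$
\eta(y)=\frac1{|H|}\sum_{g\in K}F(gy)\,g^{-1}\bigl(v+A(gy-x)\bigr)
$$
has value $v$ and derivative $A$ at $x$, which proves the claim.

Consequently the $\eta$ for which $x$ is a degenerate zero of $\xi+\eta$ form a subvariety of $\EE$ of codimension $\dim V^H+1$. The points with stabilizer $H$ lie in $V^H$, and there are finitely many $H$. So the set of all such pairs $(x,\eta)$ has dimension less than $\dim\EE$, and its image in $\EE$ is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure-theorem}]
Put $K=G\times C$ and $\xi(x)=\Theta(x)-x$. Take a $K$-invariant Hermitian norm, and a ball $B$ about the origin so large that $|\Theta(x)|>2|x|$ on and outside its boundary. Choose $\eta$ as in Lemma~\ref{perturbation-lemma} with $|\eta(x)|<|x|$ on the boundary. Let $Z$ be the $K$-set of zeros of $\xi+\eta$ in $B$.

For each $H\leq K$, the maps $\Theta$ and $\xi+\eta$ preserve $V^H$. The only zero of $\Theta$ on $V^H$ is the origin, with multiplicity $p^{\dim V^H}$. By Rouch\'e's theorem in several variables, $\xi+\eta$ has the same number of zeros in $B\cap V^H$, counted with multiplicity. They are all simple, because an invertible derivative stays injective on $V^H$. Hence $|Z^H|=p^{\dim V^H}$.

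A finite $K$-set is determined by these fixed point numbers, by Burnside's theorem. So we may put $\Park_p(V):=Z$. If $V^\Theta$ is reduced, the same count applies with $\eta=0$ and gives $V^\Theta\cong Z$.

Finally, the $\theta_i$ span a $K$-representation isomorphic to $V^*$. By the Koszul resolution, the trace of $g\in K$ on the parking space is
$$
\lim_{q\to1}\frac{\det(1-q^pg\mid V^*)}{\det(1-qg\mid V^*)}=p^{\dim V^g}=|Z^g|.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{large-theorem}}
\label{large-section}

A parking map sends $V_{H,\chi}$ into $V_{H,\chi^p}$ and vanishes only at the origin. This forces \eqref{dimension-condition}, in every degree.

Conversely, assume \eqref{dimension-condition} and $p\geq2|G|$. Let $\EE_p$ be the space of all equivariant homogeneous maps $V\to V$ of degree $p$. Say that $x\neq0$ has {\sf type} $(H,\chi)$ if $H$ is the stabilizer of the line $\CC x$ and acts on it by $\chi$. For such an $x$, choose a form $F$ of degree $p$ with $F(x)=1$, vanishing to second order on the other lines in the orbit of $\CC x$. For $v\in V_{H,\chi^p}$, the map
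$$
\Theta_v(y):=\frac1{|H|}\sum_{g\in G}F(gy)\,g^{-1}v
$$
lies in $\EE_p$ and sends $x$ to $v$. Thus evaluation at $x$ maps $\EE_p$ onto $V_{H,\chi^p}$.

Vanishing on $\CC x$ is therefore a condition of codimension $\dim V_{H,\chi^p}$. The lines of type $(H,\chi)$ form a family of dimension at most $\dim V_{H,\chi}-1$. By \eqref{dimension-condition}, a generic element of $\EE_p$ vanishes on no line, and so is a parking map.

It remains to prove reducedness. The origin is always a reduced point of $V^\Theta$. A point $x$ of type $(H,\chi)$ can be fixed only if $\chi^p=\chi$. In that case the maps fixing $x$ form an affine subspace of $\EE_p$ of codimension $\dim V_{H,\chi}$. This subspace contains $\Theta_v$ for $v=x$. The derivative of that map at $x$ has image $\CC x$, so by Euler's identity its eigenvalues are $p,0,\ldots,0$. Hence having eigenvalue $1$ at $x$ imposes one more condition. Since $x$ varies in a set of dimension at most $\dim V_{H,\chi}$, a generic $\Theta$ has no degenerate fixed point. \qed

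\section{Proof of Theorem~\ref{frobenius-theorem}}
\label{frobenius-section}

\begin{lemma}
\label{flatness-lemma}
Let $\theta_1,\ldots,\theta_n\in\OO[x_1,\ldots,x_n]$ be forms of degree $p$ whose reductions generate the ideal $(x_1^p,\ldots,x_n^p)$. Then they are an hsop over $\CC$, and $\OO[x_1,\ldots,x_n]/(\Theta)$ is a free $\OO$-module.
\end{lemma}

\begin{proof}
Each graded piece of the quotient is a finitely generated $\OO$-module. In high degree it vanishes modulo $p$, hence vanishes by Nakayama's lemma. So the $\theta_i$ are an hsop. The quotients over $\CC$ and over $k$ then both have Hilbert series $(1+q+\cdots+q^{p-1})^n$, which leaves no room for torsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frobenius-theorem}]
Write $F(x):=(x_1^p,\ldots,x_n^p)$.

(a) Choose an $\OO$-form, so that $G\subset GL_n(\OO)$, and let $\sigma$ be the Frobenius automorphism of $\OO$. The matrices $\sigma(g)$ afford $V^{(p)}$, and $F(gx)\equiv\sigma(g)F(x)\bmod p$. Therefore
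$$
\Theta(x):=\frac1{|G|}\sum_{g\in G}\sigma(g)^{-1}F(gx)
$$
is an equivariant map $V\to V^{(p)}$ congruent to $F$. By Lemma~\ref{flatness-lemma} it vanishes only at the origin.

If $p$ splits $V$, the reduction of $V$ is isomorphic to its Frobenius twist, so it is defined over $\FF_p$. Being projective, it lifts to a $\ZZ_p$-form. In a basis of that form $\sigma(g)=g$, and $\Theta$ is a Frobenius lift.

(b) The map is equivariant. Since $\alpha_j$ has coefficients in $\ZZ_p$, one has $\alpha_j(x)^p\equiv\alpha_j(F(x))\bmod p$. The frame identity then gives $\Theta\equiv F$.

(c) Lemma~\ref{flatness-lemma} shows that $\Theta$ is a parking map. Modulo $p$, the map $\Theta(x)-x$ vanishes at every point of $L/pL$, and its Jacobian matrix is $-1$. By Hensel's lemma, each of these points lifts to a unique fixed point in $L$. This gives $p^n$ distinct points of $V^\Theta$, so there are no others and all are reduced. Reduction commutes with $G$ and with $C\subset\ZZ_p^\times$.
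\end{proof}

\section{Proof of Theorem~\ref{lefschetz-theorem}}
\label{lefschetz-section}

\subsection{Truncated polynomials}
Let $k$ be algebraically closed of odd characteristic $\ell$, and put $c:=(\ell-1)/2$. We use the following standard facts on tilting modules for $SL_2(k)$; see \cite{Donkin} and \cite[II.E]{Jantzen}.
\begin{enumerate}
\item[(T1)] Tensor products and direct summands of tilting modules are tilting. Every tilting module is a direct sum of indecomposables $T(m)$ of highest weight $m$, and its character is a nonnegative sum of the $\chi_r$.
\item[(T2)] For $0\leq m\leq\ell-1$, the module $T(m)$ has character $\chi_m$. These modules restrict to the $\ell$ distinct simple restricted $\sltwo$-modules.
\item[(T3)] For $m\geq\ell-1$, write $m=(\ell-1+i)+\ell s$ with $0\leq i\leq\ell-1$. Then $T(m)$ is free over $k[e]/(e^\ell)$, and its character is $\chi_{\ell-1}(q)\,(q^i+q^{-i})\,\ch T(s)(q^\ell)$, with the middle factor omitted if $i=0$.
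\end{enumerate}

\begin{lemma}
\label{action-lemma}
The ring $A=k[x_1,\ldots,x_n]/(x_1^\ell,\ldots,x_n^\ell)$ is a tilting $SL_2(k)$-module in which elements of degree $d$ have weight $d-nc$, and $u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ acts as multiplication by
\begin{equation}
\label{unipotent-action}
\prod_{i=1}^n\ \sum_{r=0}^{c}\frac{(tx_i^2/2)^r}{r!}.
\end{equation}
This action commutes with $O_n(k)$ and with the operators $x_i\partial_j-x_j\partial_i$.
\end{lemma}

\begin{proof}
On $A_1=k[x]/(x^\ell)$, the operators $e=x^2/2$, $f=-\partial^2/2$ and $[e,f]=x\partial+\frac12$ define a restricted $\sltwo$-module. Its even and odd parts are simple, of dimensions $c+1$ and $c$. So $A_1=T(c)\oplus T(c-1)$, with $x^j$ of weight $j-c$. Give $A=A_1^{\otimes n}$ the tensor product action. It is tilting by (T1), and $u(t)$ acts as stated.

The weights of $A_1\otimes A_1$ are at most $\ell-1$. By (T1) and (T2), an endomorphism of $A_1\otimes A_1$ that commutes with $\sltwo$ also commutes with $SL_2(k)$. This applies to $O_2(k)$ and to $x_1\partial_2-x_2\partial_1$. For $n\geq2$, the group $O_n(k)$ is generated by the copies of $O_2(k)$ in the coordinate planes: their identity components generate a closed connected subgroup with Lie algebra $\mathfrak{so}_n$. The case $n=1$ is clear.
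\end{proof}

\begin{lemma}
\label{degree-lemma}
Let $v\neq0$ have weight $-m\leq0$ in a finite-dimensional rational $SL_2(k)$-module. Then $u(t)v$ has degree at least $m$ as a polynomial in $t$.
\end{lemma}

\begin{proof}
Assume that $v$ generates the module. Choose an eigenvector $\lambda$ of the lower triangular subgroup in the dual module. Then $g\mapsto\lambda(gv)$ is a nonzero homogeneous polynomial in the first row $(a,b)$ of $g$. Because $v$ has weight $-m$, it is a multiple of $a^jb^{j+m}$ for some $j\geq0$. So $\lambda(u(t)v)$ is a nonzero multiple of $t^{j+m}$.
\end{proof}

\subsection{Divided powers}
We now prove Theorem~\ref{lefschetz-theorem}, taking $\ell=p$. Choose coordinates over $\OO$ with $Q=\sum x_i^2$. The ideal $(x_1^p,\ldots,x_n^p)$ over $k$ does not depend on the coordinates. By Lemma~\ref{flatness-lemma}, the ring $A_\OO:=\OO[x_1,\ldots,x_n]/(\Theta)$ is free over $\OO$, and its reduction is $A$. In particular $x_i^p\in pA_\OO$.

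The key observation is that
\begin{equation}
\label{divisibility}
x_i^{2r}/r!\ \in\ pA_\OO\qquad\text{for all }r>c.
\end{equation}
For $c<r<p$ this holds because $2r>p$ and $r!$ is a unit. For $r\geq p$, put $s=\lfloor r/p\rfloor$. Then $x_i^{2r}$ is divisible by $p^{2s}$, while the $p$-adic valuation of $r!$ is at most $sp/(p-1)<2s$.

By the multinomial theorem and \eqref{divisibility}, the elements $e^{(r)}:=(Q/2)^r/r!$ lie in $A_\OO$, and $\sum_r t^re^{(r)}$ reduces modulo $p$ to \eqref{unipotent-action}.

Suppose that $Q^m$ has a kernel in weight $-m$. Then it kills some $v\in A_\OO$ of that weight whose reduction $\bar v$ is nonzero. Since $A_\OO$ is torsion-free, $e^{(r)}v=0$ for all $r\geq m$. Hence $u(t)\bar v$ has degree less than $m$, which contradicts Lemma~\ref{degree-lemma}. So $Q^m$ is injective in weight $-m$. The weight spaces $-m$ and $m$ have equal dimension, and the theorem follows. \qed

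\section{Proof of Theorem~\ref{composite-theorem}}
\label{composite-section}

We induct on the number of prime factors of $p$, using the identity
\begin{equation}
\label{factorization}
\PP_{\ell b}(V)(q)=\PP_\ell(V)(q)\cdot\PP_b(V^{(\ell)})(q^\ell).
\end{equation}
Substituting $q^\ell$ for $q$ destroys unimodality, so the induction needs a stronger hypothesis. We write a representation for its character, and $\psi\geq0$ if $\psi$ is the character of a representation.

\subsection{Clifford modules}
A {\sf Clifford module} for an orthogonal representation $(V,Q)$ is a finite-dimensional representation $N=N^0\oplus N^1$ of $G$ with an equivariant linear map $\gamma:V\to\End(N)$, such that $\gamma(v)$ exchanges $N^0$ and $N^1$ and $\gamma(v)^2=Q(v)$.

Any two nondegenerate invariant quadratic forms on $V$ are equivariantly isometric. So the possible pairs of characters $(N^0,N^1)$ do not depend on $Q$. They are also the same over $\CC$ as over $k$, when the characteristic $\ell$ is prime to $2|G|$. To see this, take an $\OO$-form $V_\OO$ and a quadratic form as in Section~\ref{deduction-section}. Clifford modules are the modules over $\mathrm{Cl}(V_\OO)\rtimes(G\times\ZZ/2\ZZ)$ after extension of scalars. This algebra is free over $\OO$ with semisimple reduction, so it is a product of matrix algebras over $\OO$.

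\begin{defn}
Let $M=\sum_jM_jq^j$ be a Laurent polynomial whose coefficients are virtual characters with $M_j=M_{-j}$. Call $M$ {\sf $V$-unimodal} if, for all $j\leq0$,
\begin{enumerate}
\item[(U1)] $N^0M_j-N^1M_{j-1}\geq0$ for every Clifford module $N$ for $V$, and
\item[(U2)] $M_j-M_{j-2}\geq0$.
\end{enumerate}
\end{defn}

Condition (U2) says that $M=\sum\psi_r\chi_r$ with all $\psi_r\geq0$. The constant $\PP_1(V)=1$ is $V$-unimodal, and Galois conjugates of orthogonal representations are orthogonal. By \eqref{factorization}, Theorem~\ref{composite-theorem} follows from the next statement.

\begin{proposition}
\label{induction-proposition}
Let $V$ be orthogonal and let $\ell$ be a prime not dividing $2|G|$. If $M$ is $V^{(\ell)}$-unimodal, then $\PP_\ell(V)(q)\,M(q^\ell)$ is $V$-unimodal.
\end{proposition}

The symmetry of the product holds because the eigenvalues of each $g$ are closed under inversion. For the rest, reduce modulo $\ell$ so that $G\subset O_n(k)$, and put
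$$
R:=k[x_1,\ldots,x_n],\qquad R':=k[x_1^\ell,\ldots,x_n^\ell],\qquad Q:=\sum x_i^2.
$$
Then $R'$ is the coordinate ring of $V^{(\ell)}$, and $Q^\ell=\sum(x_i^\ell)^2$ is a nondegenerate invariant quadratic form on $V^{(\ell)}$. Let $R'_+$ be the ideal of $R'$ generated by the $x_i^\ell$.

\subsection{A matrix factorization}
Let $E$ be a finite-dimensional $kG$-module. Let $\Gamma$ be a $G$-equivariant operator on $E\otimes R$ of the form
$$
\Gamma=\sum_{i<j}a_{ij}\otimes(x_i\partial_j-x_j\partial_i),\qquad a_{ij}\in\End(E),
$$
and let $\XX$ be one of its generalized eigenspaces. Since $\Gamma$ commutes with $R'$ and with $Q$, the space $\XX$ is a graded free $R'$-module of finite rank, stable under $Q$.

The quotient $X:=\XX/R'_+\XX$ is a generalized eigenspace of $\Gamma$ on $E\otimes A$. By Lemma~\ref{action-lemma}, it is a $G\times SL_2(k)$-module that is tilting for $SL_2(k)$. If $\XX$ is graded by degree and $X$ by weight, then
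\begin{equation}
\label{character-of-X}
\ch X=q^{-nc}\det(1-q^\ell g^\ell)\,\ch\XX.
\end{equation}
Since $\ell\nmid|G|$, one can write
\begin{equation}
\label{tilting-decomposition}
X=\bigoplus_{m\geq0}U_m\otimes T(m)
\end{equation}
for certain $kG$-modules $U_m$.

\begin{lemma}
\label{clifford-lemma}
For $0\leq m\leq\ell-2$, the sum $U_m\oplus U_{\ell-2-m}$ is a Clifford module for $V^{(\ell)}$.
\end{lemma}

\begin{proof}
Shift degrees by $-nc$, so that they agree with weights. The maps $\varphi=Q:\XX(-2)\to\XX$ and $\varphi'=Q^{\ell-1}$ form a graded equivariant matrix factorization of $Q^\ell$ over $R'$.

We first split off its trivial summands. Suppose $\varphi$ is nonzero modulo $R'_+$. Choose a nonzero graded $G$-stable subspace $Z$ of the source that maps injectively to the target modulo $R'_+$. Then $\varphi$ restricts to a split injection on $R'\otimes Z$, and by averaging it has an equivariant graded retraction $\pi$. The source is $(R'\otimes Z)\oplus\ker(\pi\varphi)$ and the target is $\varphi(R'\otimes Z)\oplus\ker\pi$. Both $\varphi$ and $\varphi'=Q^\ell\varphi^{-1}$ respect these decompositions. The same procedure applies to $\varphi'$. After finitely many steps we are left with a factorization
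$$
R'\otimes F_1\ \rightleftarrows\ R'\otimes F_0
$$
in which both maps have entries in $R'_+$.

The discarded summands are exact modulo $R'_+$. Therefore
$$
F_0\cong\ker(Q^{\ell-1})/\operatorname{im}(Q),\qquad
F_1\cong\bigl(\ker(Q)/\operatorname{im}(Q^{\ell-1})\bigr)(-2),
$$
with kernels and images taken in $X$. By (T3), the terms of \eqref{tilting-decomposition} with $m\geq\ell-1$ contribute nothing. For $m\leq\ell-2$, the operator $Q$ has a single Jordan block of size $m+1$ on $T(m)$. That term contributes $U_m$ in degree $-m$ to $F_0$, and $U_m$ in degree $m+2$ to $F_1$.

An entry of $\varphi$ from $U_{m'}$ to $U_m$ has degree $m+m'+2$, which lies between $2$ and $2\ell-2$. The entry of $\varphi'$ in the opposite direction has degree $2\ell-(m+m'+2)$. Every nonzero entry has degree divisible by $\ell$. So $m+m'=\ell-2$, and both entries are linear in the $x_i^\ell$. These entries give the required equivariant linear map $\gamma$ on $V^{(\ell)}$, and $\gamma^2=Q^\ell$.
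\end{proof}

\begin{lemma}
\label{positivity-lemma}
If $M$ is $V^{(\ell)}$-unimodal, then for all $d\leq1$ the coefficient of $q^d$ in $(1-q^2)\,\ch X\cdot M(q^\ell)$ is $\geq0$.
\end{lemma}

\begin{proof}
First take a term of \eqref{tilting-decomposition} with $m\geq\ell-1$, in the notation of (T3). By (T1) and (U2), the product $\ch T(s)\cdot M$ is a combination of the $\chi_r$ with coefficients $\geq0$. Also
$$
\chi_{\ell-1}(q)\chi_r(q^\ell)=\chi_{\ell r+\ell-1}(q)
\qquad\text{and}\qquad
(q^i+q^{-i})\chi_a=\chi_{a+i}+\chi_{a-i}\quad(a\geq i).
$$
So $\ch T(m)\cdot M(q^\ell)$ is again such a combination. Since $(1-q^2)\chi_r=q^{-r}-q^{r+2}$, this term contributes $\geq0$ in all degrees $d\leq1$.

The terms with $m\leq\ell-2$ together contribute
$$
\sum_{m=0}^{\ell-2}U_m(q^{-m}-q^{m+2})M(q^\ell)
=\sum_{m=0}^{\ell-2}\sum_j\bigl(U_mM_j-U_{\ell-2-m}M_{j-1}\bigr)q^{\ell j-m}.
$$
If $\ell j-m\leq1$ then $j\leq0$, and the coefficient is $\geq0$ by Lemma~\ref{clifford-lemma} and (U1).
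\end{proof}

\subsection{Proof of Proposition~\ref{induction-proposition}}
Condition (U2) is Lemma~\ref{positivity-lemma} with $E=k$ and $\Gamma=0$, since then $\ch X=\PP_\ell(V)$.

For (U1), let $N$ be a Clifford module for $V$, defined over $\OO$. Let $\gamma_1,\ldots,\gamma_n$ be the images under $\gamma$ of the orthonormal basis. We work for the moment in $N\otimes\CC[V]$, with the $G$-equivariant operators
$$
D^+:=\sum_i\gamma_ix_i,\qquad D^-:=\sum_i\gamma_i\partial_i,\qquad
\Gamma:=\sum_{i<j}\gamma_i\gamma_j(x_i\partial_j-x_j\partial_i).
$$
One has $(D^+)^2=Q$. On elements of degree $b$, one has $D^+D^-+D^-D^+=2b+n$ and $\Gamma=D^+D^--b$.

Let $\HH_b=\HH_b^0\oplus\HH_b^1$ be the kernel of $D^-$ in degree $b$, where $\HH_b^\epsilon\subset N^\epsilon\otimes\CC[V]$. For $w\in\HH_b$ and $a\geq1$, the relations give $D^-(D^+)^aw=c_a(D^+)^{a-1}w$. Here $c_a=a$ for even $a$, and $c_a=2b+n+a-1$ for odd $a$. As these scalars are nonzero, induction on the degree gives the classical Fischer decomposition
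$$
N\otimes\CC[V]=\bigoplus_{a,b\geq0}(D^+)^a\HH_b.
$$
The operator $\Gamma$ acts on $(D^+)^a\HH_b$ by $-b$ if $a$ is even, and by $b+n-1$ if $a$ is odd. The decomposition also shows that $(N^0-qN^1)\ch R=\sum_b\HH_b^0q^b$.

Put $Y:=\det(1-q^\ell g^\ell)M(q^\ell)$, a Laurent polynomial in $q^\ell$. Condition (U1) for $\PP_\ell(V)(q)M(q^\ell)$ now says that
\begin{equation}
\label{goal}
[q^\beta]\ \ Y\cdot\sum_{b\equiv\beta}\HH_b^0q^b\ \geq\ 0\qquad\text{for every integer }\beta\leq nc.
\end{equation}
Here $[q^\beta]$ extracts a coefficient, and all congruences are modulo $\ell$.

The operator $\Gamma$ is defined over $\OO$ and has integer eigenvalues. So each graded piece of $N^\epsilon\otimes\OO[x_1,\ldots,x_n]$ splits according to the residues of these eigenvalues, and the summands reduce to the generalized eigenspaces of $\Gamma$ on $N^\epsilon\otimes R$. Their characters can thus be read off from the Fischer decomposition.

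\vskip.1in
\noindent{\sf Case 1.} $2\beta\not\equiv2-n$. Let $\XX\subset N^0\otimes R$ be the generalized eigenspace for the eigenvalue $-\beta$. Then
$$
(1-q^2)\ch\XX=\sum_{b\equiv\beta}\HH_b^0q^b+\sum_{b\equiv1-n-\beta}\HH_b^1q^{b+1}.
$$
No exponent in the second sum is congruent to $\beta$. By \eqref{character-of-X}, the left side of \eqref{goal} is the coefficient of $q^{\beta-nc}$ in $(1-q^2)\ch X\cdot M(q^\ell)$.

\vskip.1in
\noindent{\sf Case 2.} $2\beta\equiv2-n$. Let $\XX\subset N^1\otimes R$ be the generalized eigenspace for the eigenvalue $\beta+n-1$. Then
$$
(1-q^2)\ch\XX=\sum_{b\equiv\beta}\HH_b^0q^{b+1}+\sum_{b\equiv1-n-\beta}\HH_b^1q^{b}.
$$
The exponents in the second sum are congruent to $\beta-1$, and so not to $\beta+1$, because $\ell$ is odd. The left side of \eqref{goal} is therefore the coefficient of $q^{\beta+1-nc}$ in $(1-q^2)\ch X\cdot M(q^\ell)$.

\vskip.1in
In both cases the exponent is at most $1$, so Lemma~\ref{positivity-lemma} gives \eqref{goal}. This proves Proposition~\ref{induction-proposition}, and with it Theorem~\ref{composite-theorem}. \qed

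\section{Open Problems}

\subsection{Composite degrees}
For composite $p$, our $SL_2$-action comes from a character computation and is not tied to the ring structure. We have also proved reducedness only when $p$ is prime or $p\geq2|G|$.

\begin{problem}
Suppose $p$ splits $V$. Does a generic parking map of degree $p$ have a reduced locus? If $V$ is orthogonal and $p$ is odd, does its parking space satisfy the conclusion of Theorem~\ref{lefschetz-theorem}?
\end{problem}

\subsection{Degrees not prime to the group order}
For a Weyl group, the Cherednik algebra gives an $\sltwo$-action in every degree prime to $h$, and such a degree may share factors with $|W|$. Theorem~\ref{lefschetz-theorem} allows this for prime degrees, but Theorem~\ref{composite-theorem} does not.

\begin{problem}
Is every parking space of a finite orthogonal group a representation of $G\times SL_2(\CC)$, compatibly with the grading?
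\end{problem}

\end{document}
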